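\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The Double Ratio at Nonzero Recoil and $V_{ub}$
from Exclusive $B$ and $D$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double ratio of $B\to\rho$, $B\to K^*$, $D\to\rho$ and $D\to K^*$ form
factors gives $|V_{ub}|$ without a calculation of their normalization. Its
leading correction, of order $\sqrt{m_q}/m_c$, has been known only for one form
factor at zero recoil, where the decay rates vanish. We calculate it in chiral
perturbation theory for all four form factors as a function of the recoil, and
prove that its weighted mean square is largest at zero recoil. It is a 1\%
effect on $|V_{ub}|$, and it cancels in a combination that includes $B_s$ and
$D_s$ decays. Applying the method to published data we find
$|V_{ub}|=(3.49\pm0.34_{\rm exp}\pm0.24_{\rm th})\times10^{-3}$, with no
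lattice or sum rule form factors.
\end{abstract}

\maketitle

The magnitude of $V_{ub}$ fixes the side of the unitarity triangle opposite to
the well measured angle $\beta$. Comparing the two tests the standard model,
provided that the hadronic matrix elements needed for $|V_{ub}|$ are under
control. It is therefore useful to have determinations that obtain these matrix
elements in unrelated ways.

Among the exclusive modes, $B\to\pi\ell\bar\nu$ is the most precise and gives
$|V_{ub}|=(3.67\pm0.15)\times10^{-3}$ \cite{HFLAV}. The Belle and BaBar spectra
for $B\to\rho\ell\bar\nu$, with form factors from light-cone sum rules
\cite{BSZ}, give the lower value $(2.96\pm0.29)\times10^{-3}$ \cite{BPR}. The
sum rules have an uncertainty of about 10\% and do not reach the region of low
recoil. A lattice calculation that treats the $\rho$ as a resonance has been
done at $m_\pi\simeq320\,$MeV \cite{Lesk}.

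Another possibility is to take the $B\to\rho$ form factors from other decays
\cite{IsWi,SaYa,lw}. Ligeti and Wise \cite{lw} proposed to measure the $B\to
K^*$ form factors in $B\to K^*\ell\bar\ell$, and to correct for $SU(3)$ breaking
with $D\to\rho$ and $D\to K^*$ data. The error is then governed by a double
ratio of the kind introduced by Grinstein \cite{Gtdr}. Ligeti, Stewart and Wise
\cite{LSW} calculated its leading deviation from unity at zero recoil, where a
single form factor contributes. They assumed that the result is representative
of nonzero recoil, and estimated a theoretical uncertainty of about 10\% in
$|V_{ub}|$. Later work improved the treatment of the rare decay with an operator
product expansion \cite{GP,BHvD,BBF}. To our knowledge the chiral calculation
has not been extended to the region where the events are, and the method has not
been applied to data. This letter does both.

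Let $H$ be a pseudoscalar meson with heavy quark $Q$, and $V$ a light vector
meson. In the $H$ rest frame their velocities are $v=(1,0,0,0)$ and
$v'=(y,0,0,u)$, where $u=\sqrt{y^2-1}$. We label the $V$ state by its Cartesian
polarization $a$ in its own rest frame, and define four form factors by
\begin{align}\label{ffdef}
\langle V_a|\bar q\gamma^i\gamma_5Q|H\rangle
  &= f_T\,\delta^{ia}+(f_L-f_T)\,\delta^{i3}\delta^{a3}\,, &
\langle V_a|\bar q\gamma^0\gamma_5Q|H\rangle &= f_t\,\delta^{a3}\,,\nonumber\\
\langle V_a|\bar q\gamma^iQ|H\rangle &= i f_V\,\epsilon^{ia3}\,, &
\langle V_a|\bar q\gamma^0Q|H\rangle &= 0\,.
\end{align}
At fixed $y$ all four scale as $\sqrt{m_H}$, up to logarithms \cite{IsWi}. The
form factor $f$ of Ref.~\cite{LSW} is $f_T$. At $y=1$ one has $f_L=f_T$ and
$f_V=f_t=0$. For massless leptons, and with $r=m_V/m_H$,
\begin{align}\label{rate}
\frac{{\rm d}\Gamma(H\to V\ell\nu)}{{\rm d}y}
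 &= \frac{G_F^2|V_{qQ}|^2}{48\pi^3}\,m_H\,m_V^2\,S(y)\,,\nonumber\\
S(y) &= u\,f_T^2\,\Big[2(1-2ry+r^2)(1+x_V^2u^2)+(y-r-x_2u^2)^2\Big]\,.
\end{align}
Here $x_V$ and $x_2$ are defined by $f_V=x_Vuf_T$ and
$(1-ry)f_L+ruf_t=(y-r-x_2u^2)f_T$. In terms of the form factors quoted by
experiments,
\begin{equation}\label{conv}
f_T=(m_H+m_V)A_1\,,\qquad x_V=\frac{2r}{(1+r)^2}\,\frac{V}{A_1}\,,\qquad
x_2=\frac{2r}{(1+r)^2}\,\frac{A_2}{A_1}\,.
\end{equation}

Each form factor has its own double ratio,
\begin{equation}\label{Rdef}
R_i(y)=\frac{f_i^{(B\to\rho)}(y)\,/\,f_i^{(B\to K^*)}(y)}
            {f_i^{(D\to\rho)}(y)\,/\,f_i^{(D\to K^*)}(y)}\,,
\qquad i=T,L,V,t\,,
\end{equation}
which equals one if either heavy quark symmetry or $SU(3)$ is exact. Our main
result is Eq.~(\ref{main}), which gives the terms of order $\sqrt{m_q}/m_Q$ in
all four. The uncalculated part of $R_i(y)-1$ then starts at order
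$(m_q\ln m_q)/m_Q$ throughout the region used for $|V_{ub}|$. The bound in
Eq.~(\ref{bound}) and the cancellation in Eq.~(\ref{cancel}) follow from this
result. The theoretical error on our value of $|V_{ub}|$, about 7\%, has a
different status: like that of Ref.~\cite{LSW}, it is an estimate.

\medskip\noindent
{\bf (i) Chiral perturbation theory for $R_i(y)$}
\medskip

We use the effective theories for heavy mesons \cite{HMChPT} and for the vector
nonet \cite{JMW}, with the approximations of Refs.~\cite{Hooman,LSW}. The vector
mesons are treated as stable, and the weak current obeys the Zweig rule, so that
it leaves the flavor of the spectator antiquark unchanged. We also require $y$
to be of order one, so that a Goldstone boson that is soft in the $H$ frame is
soft in the $V$ frame. In the rest frame of each meson the interaction with the
Goldstone fields $\pi^A$ is
\begin{equation}\label{Hint}
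{\cal H}_H=\frac{g}{f_\pi}\,\vec\sigma_\ell\cdot\vec\nabla\pi^A\;\bar T^A\,,
\qquad
{\cal H}_V=\frac{g_2}{f_\pi}\,\vec S\cdot\vec\nabla\pi^A\;(T^A+\bar T^A)\,.
\end{equation}
The generators $T^A$, with ${\rm Tr}\,T^AT^B=\delta^{AB}$, act on the flavor of
the quark, and their transposes $\bar T^A$ act on the antiquark. The spin of the
light degrees of freedom in $H$ is $\vec\sigma_\ell/2$, and
$(S^j)_{ab}=-i\epsilon^{jab}$. We take $f_\pi=131\,$MeV. The nonrelativistic
quark model has $g=g_2=1$.

Count the Goldstone masses $m_P$ and the splitting $\Delta=m_{H^*}-m_H$ as order
$p$. One-loop graphs with leading order vertices are of order $p^2$, and they
contain terms $m_P\Delta\propto\sqrt{m_q}/m_Q$. Local operators contribute to
$R_i$ at order $m_q/m_Q$. The $1/m_Q$ corrections to the vertices, and the
$SU(3)$ splittings of the intermediate mesons, contribute at order
$(m_q\ln m_q)/m_Q$. Thus we need only the one-loop graphs that depend on
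$\Delta$, since the others cancel between $B$ and $D$.

There are three such graphs. The $H$ self energy cancels between $\rho$ and
$K^*$. In the graph where the Goldstone boson runs from $H$ to the current, the
loop integral is proportional to $v^\mu$, and it vanishes when contracted with
the vertex ${\cal H}_H$. In the remaining graph $H$ emits the boson and becomes
$H^*$, the current turns $H^*$ into a vector meson, and that meson absorbs the
boson. We evaluate its flavor factor, spin structure and loop integral in turn.

Let $q'$ be the flavor of the spectator. Absorption on the spectator gives
$(T^AT^A)_{q'q'}$, and absorption on the quark made by the current gives
$T^A_{qq}T^A_{q'q'}$. Summing over each isospin multiplet, the flavor factors
$(C_\pi,C_K,C_\eta)$ are
\begin{equation}\label{flavor}
H\to\rho:\ \Big(1,1,\frac13\Big)\,,\qquad
H\to K^*:\ \Big(\frac32,1,-\frac16\Big)\,,\qquad
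H_s\to K^*:\ \Big(0,2,\frac13\Big)\,.
\end{equation}
Each set sums to $7/3$, as $SU(3)$ requires. The last is needed in part (iii).

The loop integral is
\begin{equation}\label{Idef}
I^{\mu\nu}(m,\Delta)=i\int\!\frac{{\rm d}^dk}{(2\pi)^d}\,
 \frac{k^\mu k^\nu}{(k^2-m^2+i0)(v\cdot k-\Delta+i0)(v'\cdot k+i0)}\,.
\end{equation}
The vertices select spatial components of $k$ in two different frames, whose
longitudinal axes are $n=(0,0,0,1)$ and $n'=(u,0,0,y)$. By symmetry about the
$z$ axis, the only projections that survive are $I_1=I_2=I_T\equiv I^{11}$ and
$I_3=I_L\equiv n_\mu n'_\nu I^{\mu\nu}$.

Heavy quark spin symmetry expresses the $H^*\to V$ matrix elements through those
in Eq.~(\ref{ffdef}). In the Dirac basis write $q=(\varphi,\chi)$ and $Q=(h,0)$.
The spatial axial current is $\varphi^\dagger\sigma^ih$, the spatial vector
current is $\chi^\dagger\sigma^ih$, and their time components are
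$\chi^\dagger h$ and $\varphi^\dagger h$, respectively. Define
$M_\psi^a[\Gamma]=\langle V_a|\psi^\dagger\Gamma h|H\rangle$ for
$\psi=\varphi,\chi$. Because $H$ has no spin,
$\vec\sigma_\ell|H\rangle=-\vec\sigma_Q|H\rangle$, and the graph equals
\begin{equation}\label{graph}
\delta M_\psi^a[\Gamma]=\frac{g\,g_2}{f_\pi^2}\sum_PC_P\sum_{j,b}
 I_j(m_P,\Delta)\;i\epsilon^{jab}\,M_\psi^b[\Gamma\sigma^j]\,.
\end{equation}
From Eq.~(\ref{ffdef}) and
$\sigma^i\sigma^j=\delta^{ij}+i\epsilon^{ijk}\sigma^k$ we have
\begin{align}
M_\varphi^b[\sigma^i\sigma^j]&=i\epsilon^{ijb}\,
  \big[f_T+(f_L-f_T)\delta^{b3}\big]\,,\qquad
M_\chi^b[\sigma^j]=if_V\,\epsilon^{jb3}\,,\nonumber\\
M_\chi^b[\sigma^i\sigma^j]&=f_t\,\delta^{ij}\delta^{b3}
 -f_V\,(\delta^{ib}\delta^{j3}-\delta^{i3}\delta^{jb})\,.
\end{align}
Inserting these in Eq.~(\ref{graph}), and omitting the common factor
$(gg_2/f_\pi^2)\sum_PC_P$, gives
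\begin{align}\label{mix}
\delta f_T&=I_Lf_T+I_Tf_L\,, & \delta f_L&=2I_Tf_T\,,\nonumber\\
\delta f_V&=I_Lf_V+I_Tf_t\,, & \delta f_t&=2I_Tf_V\,.
\end{align}
The form factors therefore mix in two pairs, with the same matrix.

Integrals with two velocities are familiar from $B\to D^{(*)}$ decay \cite{BD}.
Combining the denominators in Eq.~(\ref{Idef}) with parameters $2\lambda_1$ and
$2\lambda_2$ yields
\begin{equation}\label{Ipar}
I^{\mu\nu}=\frac1{8\pi^2}\int_0^\infty\!{\rm d}\lambda_1{\rm d}\lambda_2\,
 \Big[g^{\mu\nu}\ln X+\frac{2K^\mu K^\nu}{X}\Big]\,,
\end{equation}
where $K=\lambda_1v+\lambda_2v'$ and $X=m^2+K^2+2\lambda_1\Delta$. The
divergences drop out of the double differences
\begin{equation}\label{wdef}
w_j^P(y)=8\pi^2\big[I_j(m_P,\Delta_c)-I_j(m_\pi,\Delta_c)
 -I_j(m_P,\Delta_b)+I_j(m_\pi,\Delta_b)\big]\,,
\end{equation}
with $\Delta_c=m_{D^*}-m_D$ and $\Delta_b=m_{B^*}-m_B$. For $j=T$ only the
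logarithm contributes, so
\begin{equation}\label{wT0}
w_T^P=\int_{m_\pi^2}^{m_P^2}\!{\rm d}m^2\int_{\Delta_b}^{\Delta_c}\!
 {\rm d}\Delta\int_0^\infty\!{\rm d}\lambda_1{\rm d}\lambda_2\,
 \frac{2\lambda_1}{X^2}\,.
\end{equation}
For $j=L$ we use $n\cdot n'=-y$,
$(K\cdot n)(K\cdot n')=-\lambda_1\lambda_2u^2$ and
$\partial_y\ln X=2\lambda_1\lambda_2/X$. These imply
$w_L^P=(y+u^2\partial_y)\,w_T^P=y\,\partial_u(u\,w_T^P)$.

Now set $\lambda_1=\lambda\xi$ and
$\lambda_2=\lambda(\sqrt{1+u^2\xi^2}-y\xi)$, with $0<\xi<1$. Then
$K^2=\lambda^2$, and $y$ appears only in the Jacobian
$\lambda/\sqrt{1+u^2\xi^2}$. Hence
\begin{equation}\label{w}
w_T^P(y)=\int_0^1\!\frac{h_P(\xi)\,{\rm d}\xi}{(1+u^2\xi^2)^{1/2}}\,,\qquad
w_L^P(y)=\int_0^1\!\frac{y\,h_P(\xi)\,{\rm d}\xi}{(1+u^2\xi^2)^{3/2}}\,.
\end{equation}
The substitution $\lambda=me^{\pm\tau}$ puts the remaining integrals in the form
\begin{align}\label{h}
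h_P(\xi)&=\int_{m_\pi^2}^{m_P^2}\!{\rm d}m^2\int_{\Delta_b}^{\Delta_c}\!
 {\rm d}\Delta\int_0^\infty\!{\rm d}\tau\,
 \frac{\xi\,m\cosh\tau}{(m\cosh\tau+\xi\Delta)^2}\nonumber\\
&=L(m_P,\xi\Delta_c)-L(m_\pi,\xi\Delta_c)
 -L(m_P,\xi\Delta_b)+L(m_\pi,\xi\Delta_b)\,,
\end{align}
where
\begin{equation}
L(m,\delta)=2\delta\sqrt{m^2-\delta^2}\,\arccos(\delta/m)-2\delta^2\ln m\,,
\end{equation}
continued analytically if $\delta>m$. The second line of Eq.~(\ref{h}) follows
from $\partial L/\partial m^2=\int_0^\infty{\rm d}\tau\,
\delta/(m\cosh\tau+\delta)$.

By Eq.~(\ref{flavor}), the $\rho$ and $K^*$ flavor factors differ by
$(-\frac12,0,\frac12)$. With $\kappa=gg_2/(16\pi^2f_\pi^2)$,
Eqs.~(\ref{mix}) and (\ref{wdef}) then give
\begin{align}\label{main}
R_T-1&=-\kappa\,\Big(w_L^\eta+w_T^\eta\,\frac{f_L}{f_T}\Big)\,, &
R_L-1&=-2\kappa\,w_T^\eta\,\frac{f_T}{f_L}\,,\nonumber\\
R_V-1&=-\kappa\,\Big(w_L^\eta+w_T^\eta\,\frac{f_t}{f_V}\Big)\,, &
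R_t-1&=-2\kappa\,w_T^\eta\,\frac{f_V}{f_t}\,.
\end{align}
To this order, the ratios on the right may be taken from any of the four decays.
As a check, the function $G(m,\Delta)$ of Ref.~\cite{LSW} equals
$\frac32\int_0^1{\rm d}\xi\,L(m,\xi\Delta)+m^2-\Delta^2/3$, so $R_T(1)$ agrees
with the result found there in sign and magnitude.

To first order in the hyperfine splittings $L=\pi m\delta$, and the two
integrals in Eq.~(\ref{w}) coincide,
\begin{equation}\label{wLO}
w_T^P=w_L^P=\frac{\pi\,(m_P-m_\pi)(\Delta_c-\Delta_b)}{y+1}\,.
\end{equation}
This is the $\sqrt{m_q}/m_Q$ term. Since $\Delta_c\simeq m_\pi$ in nature, we
next show that the decrease with $y$ holds to all orders in $\Delta/m$.

Put $c=\cosh\tau$ and $x=\xi\Delta/m$. The $\xi$ derivative of the integrand in
Eq.~(\ref{h}) is $1/m$ times
\begin{equation}
\frac{c\,(c-x)}{(c+x)^3}=\frac{2}{(c+x)^3}
 -\frac{\rm d}{{\rm d}\tau}\,\frac{\sinh\tau}{(c+x)^2}\,.
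\end{equation}
The last term integrates to zero, so $h_P$ increases from $h_P(0)=0$. It is then
clear from Eq.~(\ref{w}) that $w_T^P$ is positive and decreases with $y$.
Changing variables to $z=y\xi/\sqrt{1+u^2\xi^2}$ gives
\begin{equation}
w_L^P=\int_0^1\!{\rm d}z\;h_P\bigg(\frac{z}{\sqrt{1+u^2(1-z^2)}}\bigg)\,,
\end{equation}
which is also positive and decreasing.

This leads to a bound that needs no information on the form factors. Let
$F=(\sqrt2f_T,\,f_L,\,\sqrt2f_V,\,f_t)$. By Eq.~(\ref{main}), the vector with
components $(R_i-1)F_i$ is obtained by applying the symmetric matrix
\begin{equation}
-\kappa\begin{pmatrix}w_L^\eta&\sqrt2\,w_T^\eta\\
 \sqrt2\,w_T^\eta&0\end{pmatrix}
\end{equation}
to each pair in $F$. The norm of this matrix increases with both $w_T^\eta$ and
$w_L^\eta$, and at $y=1$ it equals $|R_T(1)-1|$. Therefore
\begin{equation}\label{bound}
\bigg[\frac{\sum_i(R_i-1)^2F_i^2}{\sum_iF_i^2}\bigg]^{1/2}
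\le\frac{|\kappa|}2\Big[w_L^\eta+\sqrt{(w_L^\eta)^2+8(w_T^\eta)^2}\,\Big]
\le|R_T(1)-1|\,,
\end{equation}
and the second inequality is strict for $y>1$. At this order in the effective
theory, this proves the expectation of Ref.~\cite{LSW} that the correction stays
small away from zero recoil.

For numerical values we use $m_\pi=\Delta_c=140\,$MeV, $\Delta_b=46\,$MeV,
$m_K=495\,$MeV and $m_\eta=548\,$MeV. At $\xi=\frac14,\frac12,\frac34,1$ one has
$h_\eta=0.0274$, $0.0505$, $0.0702$, $0.0873\,{\rm GeV}^2$, and Eq.~(\ref{w})
gives
\begin{equation}
\begin{array}{c|cccc}
y & 1 & 1.25 & 1.5 & 2\\ \hline
w_T^\eta/(8\pi^2f_\pi^2)\ &\ 0.036\ &\ 0.032\ &\ 0.029\ &\ 0.024\\
w_L^\eta/(8\pi^2f_\pi^2)\ &\ 0.036\ &\ 0.032\ &\ 0.029\ &\ 0.025
\end{array}
\end{equation}
The $B\to\rho$ rate is multiplied by a factor that we call $\overline R{}^2$. In
the correction we may set $r=0$, so that $S\propto2f_T^2+2f_V^2+f_L^2$ and
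\begin{equation}\label{Rbar}
\overline R-1=-\kappa\,
 \frac{2w_L^\eta(f_T^2+f_V^2)+2w_T^\eta(2f_Tf_L+f_Vf_t)}{2f_T^2+2f_V^2+f_L^2}
\simeq-\Big(0.029+0.0025\,\frac{f_t}{f_V}\Big)\,g\,g_2\,.
\end{equation}
The numbers refer to $y=1.3$, the mean recoil of the events used below, where
the charm data give $f_L/f_T\simeq1.07$ and $(f_V/f_T)^2\simeq0.30$. The ratio
$f_t/f_V$ is not measured, but it matters little. It is one in an $S$-wave
constituent quark picture. With $g=0.57$ from the $D^*$ width \cite{Dstar} and
$g_2\simeq0.6$ from $\tau$ decay \cite{dw}, we find $\overline R=0.989$. Varying
$f_t/f_V$ from 0 to 2 changes this by $\pm0.001$.

\medskip\noindent
{\bf (ii) Extraction of $|V_{ub}|$ from present data}
\medskip

At low recoil the operator product expansion, together with heavy quark symmetry
for the tensor form factors, makes the $B\to K^*\ell\bar\ell$ rate proportional
to $S^{(B\to K^*)}$ \cite{GP,BHvD}. It is obtained from Eq.~(\ref{rate}) by
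replacing $|V_{qQ}|^2$ with $|V_{tb}V_{ts}^*|^2\,\alpha^2N/(8\pi^2)$, where
\begin{equation}\label{N}
N=|C_V|^2+|C_{10}|^2\,,\qquad
C_V=C_9^{\rm eff}+\frac{2m_bm_B}{q^2}\,C_7^{\rm eff}\,.
\end{equation}
We use the expressions of Refs.~\cite{GP,BHvD} and the standard model
coefficients of Ref.~\cite{Alt} at $\mu=4.8\,$GeV. They give $C_9^{\rm eff}\simeq
4.7+0.6i$, $C_7^{\rm eff}\simeq-0.41-0.10i$ and $C_{10}\simeq-4.1$, with little
dependence on $y$. For $m_b(\mu)=4.1\,$GeV and the mean value
$q^2=16.7\,{\rm GeV}^2$, we get $N=30.2\pm2.0$. The error allows $\pm0.25$ in
$C_V$ for power and radiative corrections, and $\pm0.1$ in $C_{10}$. We take
$\alpha=1/133$.

For each decay define $\Phi=m_V^2\int{\rm d}y\,S(y)/f_T(1)^2$, integrated over
the measured range. The four normalizations $f_T(1)$ enter the rates only
through their double ratio, and so
\begin{align}\label{master}
\frac{|V_{ub}|^2}{|V_{tb}V_{ts}^*|^2}&=\frac{\alpha^2N}{8\pi^2\,\overline R{}^2}\;
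 \frac{\Gamma(\bar B^0\to\rho^+\ell\bar\nu)}{\Gamma(B^0\to K^{*0}\mu^+\mu^-)}\;
 \frac{|V_{cd}|^2\,{\cal B}(D^0\to K^{*-}e^+\nu)}
      {|V_{cs}|^2\,{\cal B}(D^0\to\rho^-e^+\nu)}\nonumber\\
&\quad\times\frac{\Phi^{(D\to\rho)}\,\Phi^{(B\to K^*)}}
      {\Phi^{(D\to K^*)}\,\Phi^{(B\to\rho)}}\,.
\end{align}
The $\Phi$'s are evaluated with $R_i=1$, since the chiral correction is
contained in $\overline R$. For $B\to\rho$ we use $q^2>16\,{\rm GeV}^2$, or
$y<1.525$. For $B\to K^*$ we use $15<q^2<19\,{\rm GeV}^2$, or $1.023<y<1.446$.

The charm decays have been measured by BESIII \cite{BESrho,BESK}. With
$r_V=V/A_1$ and $r_2=A_2/A_1$ at $q^2=0$, the results are
\begin{equation}\label{Ddata}
\begin{array}{l|ccc}
 & {\cal B}\times10^{3} & r_V & r_2\\ \hline
D^0\to\rho^-e^+\nu\ &\ 1.439\pm0.043\ &\ 1.548\pm0.089\ &\ 0.823\pm0.062\\
D^0\to K^{*-}e^+\nu\ &\ 20.43\pm0.22\ &\ 1.48\pm0.05\ &\ 0.70\pm0.04
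\end{array}
\end{equation}
We describe the $q^2$ dependence with the nearest poles,
$(M_A,M_V)=(2.42,2.01)\,$GeV for the $\rho$ and $(2.46,2.11)\,$GeV for the
$K^*$. Then $x_2$ is constant and
\begin{equation}\label{shapes}
f_T(y)=\frac{f_T(1)}{1+b_A(y-1)}\,,\qquad
x_V(y)=x_V(1)\,\frac{1+b_A(y-1)}{1+b_V(y-1)}\,,
\end{equation}
where $b_{A,V}=2m_Dm_V/[M_{A,V}^2-(m_D-m_V)^2]$. Heavy quark symmetry gives the
same shapes for the $B$ decays. The parameters and the integrals are
\begin{equation}\label{Phi}
\begin{array}{c|cccc|cc}
V & x_2 & x_V(1) & b_A & b_V &\ \Phi^{(D\to V)}/{\rm GeV}^2\
 &\ \Phi^{(B\to V)}/{\rm GeV}^2\\ \hline
\rho &\ 0.341\ &\ 0.725\ &\ 0.619\ &\ 1.014\ & 0.0893 & 0.407\\
K^* & 0.306 & 0.694 & 0.652 & 0.949 & 0.0565 & 0.400
\end{array}
\end{equation}
Here $m_B=5.280\,$GeV, $m_D=1.865\,$GeV, $m_\rho=0.775\,$GeV,
$m_{K^{*-}}=0.892\,$GeV and $m_{K^{*0}}=0.896\,$GeV. The last factor in
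Eq.~(\ref{master}) is $1.556$.

The use of charm shapes for $B$ decay can be tested on the $B\to K^*\mu^+\mu^-$
angular distribution. They predict a longitudinal fraction $F_L=0.355$ in our
bin, and LHCb finds $0.345\pm0.021$ \cite{LHCbang}. For
$P_1=(f_V^2-f_T^2)/(f_V^2+f_T^2)$ they predict $-0.50$ and $-0.76$ in the lower
and upper halves of the bin. The measured values are $-0.51\pm0.10$ and
$-0.76\pm0.18$.

LHCb has measured ${\cal B}(B^0\to K^{*0}\mu^+\mu^-)=(1.74\pm0.14)\times10^{-7}$
in our bin \cite{LHCbrate}. For $B^+\to\rho^0\ell^+\nu$ we use the averaged
Belle and BaBar spectrum in Table~II of Ref.~\cite{BPR}. Its eleven entries sum
to 27.14 and correspond to a branching ratio of $(1.35\pm0.12)\times10^{-4}$.
The three above $16\,{\rm GeV}^2$ are $2.66\pm0.57$, $2.22\pm0.52$ and
$0.35\pm0.32$. In place of the full correlation matrix, we add their errors in
quadrature and include a common 5\% error. The same prescription reproduces the
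quoted error of the total rate. Using isospin symmetry,
$\tau_{B^+}=1.638\,$ps and $\tau_{B^0}=1.517\,$ps, the two partial widths are
\begin{align}\label{Bdata}
\Gamma(\bar B^0\to\rho^+\ell\bar\nu)&=(3.18\pm0.53)\times10^{-5}\,{\rm ps}^{-1}\,,
 \nonumber\\
\Gamma(B^0\to K^{*0}\mu^+\mu^-)&=(1.15\pm0.09)\times10^{-7}\,{\rm ps}^{-1}\,.
\end{align}

With $|V_{cd}/V_{cs}|^2=0.0534$, Eq.~(\ref{master}) gives
$|V_{ub}/V_{tb}V_{ts}^*|=0.0848$. Taking $|V_{tb}V_{ts}^*|=0.0411\pm0.0008$
\cite{PDG}, which is fixed mainly by $|V_{cb}|$ and unitarity, we obtain
\begin{equation}\label{Vub}
|V_{ub}|=(3.49\pm0.34_{\rm exp}\pm0.24_{\rm th})\times10^{-3}\,.
\end{equation}
The first error combines 8.4\% from $B\to\rho$, 4.1\% from $B\to K^*$, 1.8\%
from the charm decays and 2\% from $|V_{tb}V_{ts}^*|$. Leaving out the
$B\to\rho$ data, the same calculation gives a normalization that can be used
with any measurement of that decay,
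\begin{equation}\label{zeta}
\Gamma(\bar B^0\to\rho^+\ell\bar\nu)\big|_{q^2>16\,{\rm GeV}^2}
 =(2.61\pm0.26_{\rm exp}\pm0.37_{\rm th})\,|V_{ub}|^2\,{\rm ps}^{-1}\,.
\end{equation}

The theoretical error in Eq.~(\ref{Vub}) is the sum in quadrature of five
estimates. The first is for the terms in $R_i$ beyond Eq.~(\ref{main}). The data
now show how large the two separate symmetry violations are. The charm decays
give $f_T^{(D\to\rho)}(1)/f_T^{(D\to K^*)}(1)=0.91\pm0.02$. The rare decay gives
$f_T^{(B\to K^*)}/f_T^{(D\to K^*)}=1.73\pm0.12$ at the mean recoil of the bin,
while heavy quark symmetry predicts
$(m_B/m_D)^{1/2}[\alpha_s(m_c)/\alpha_s(m_b)]^{6/25}\simeq1.89$. Each symmetry
is thus broken by about 10\%. For the decay constants the corresponding
violations are 18\% and about 35\%, yet the lattice value of the double ratio is
\cite{FLAG}
\begin{equation}\label{R1}
R_1=\frac{f_{B_s}/f_B}{f_{D_s}/f_D}=1.026\pm0.004\,.
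\end{equation}
We therefore assign 3\% to $\overline R$.

Two more come from the rare decay. The error in $N$ contributes 3.3\%.
Violations of duality by the charm resonances were estimated in Ref.~\cite{BBF}
to be about 2\% of the integrated rate. The resonances seen in
$B\to K\mu^+\mu^-$ are stronger than factorization predicts \cite{LZ}, so we
keep the larger estimate of Ref.~\cite{LSW}, which is 4\% in $|V_{ub}|$.

The fourth is the shape of the form factors. The mean values of $y$ in the two
$B$ bins differ by only 0.04. Multiplying all $B$ form factors by
$1\pm0.3(y-1)$ consequently moves $|V_{ub}|$ by 1.2\%. Rescaling $x_V$ by 15\%
and $x_2$ by 30\% in both $B$ decays moves it by 0.4\% and 0.5\%. Changing $b_A$
for the $\rho$ alone by 0.15 moves it by 1\%. We assign 2\% in total.

The fifth is the $\rho$ width. Heavy quark symmetry holds at each $\pi\pi$
invariant mass, so the line shape is common to $B$ and $D$ decay. It cancels in
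Eq.~(\ref{master}) to the extent that $\Phi^{(B\to\rho)}$ and
$\Phi^{(D\to\rho)}$ depend on that mass in the same way. Raising it from
$m_\rho$ to $m_{K^*}$ at fixed form factors lowers them by 31\% and 38\%, so
their ratio changes by about 1\% per $10\,$MeV. We allow for an effective shift
of $60\,$MeV, which is 3\% in $|V_{ub}|$.

Eq.~(\ref{Vub}) agrees with the value from $B\to\pi\ell\bar\nu$. It is 18\%
above the sum rule result from the same spectrum \cite{BPR}, although with
present errors that difference is not significant. Its total uncertainty, 12\%,
is three times that from $B\to\pi\ell\bar\nu$ and slightly larger than that of
Ref.~\cite{BPR}, which uses the whole spectrum. It also assumes the standard
model for $b\to s\mu^+\mu^-$. A shift of $C_9$ by $-1$ would lower it to
$3.1\times10^{-3}$.

\medskip\noindent
{\bf (iii) Prospects with more data and with $B_s$ decay}
\medskip

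The largest error comes from the $B\to\rho$ rate. The Belle~II measurement
\cite{BelleII} is not part of the average used above. Its total branching ratio,
$(1.625\pm0.079\pm0.180)\times10^{-4}$, is 20\% higher, and rescaling the
spectrum to that value would give $|V_{ub}|=3.8\times10^{-3}$. If the two widths
in Eq.~(\ref{Bdata}) were known to 5\% and 4\%, the experimental error in
$|V_{ub}|$ would fall to about 4\%.

The broad $\rho$ can be avoided by using $\bar B_s\to K^{*+}\ell\bar\nu$, whose
comparison with $B\to K^*\ell\bar\ell$ was studied in Ref.~\cite{FMvD}. The
corresponding double ratios,
\begin{equation}
R_i^{(s)}(y)=\frac{f_i^{(B_s\to K^*)}(y)\,/\,f_i^{(B\to K^*)}(y)}
                  {f_i^{(D_s\to K^*)}(y)\,/\,f_i^{(D\to K^*)}(y)}\,,
\end{equation}
involve the same resonance in all four decays. The heavy meson self energy no
longer cancels. However, it is the only $\Delta$-dependent graph that
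contributes to the decay constants, so it supplies just the factor $R_1$ of
Eq.~(\ref{R1}). For the vertex graph, the flavor factors in Eq.~(\ref{flavor})
differ by $(-\frac32,1,\frac12)$. Hence $R_i^{(s)}/R_1$ is given by
Eq.~(\ref{main}) with $w_j^\eta$ replaced by $w_j^\eta+2w_j^K$. At order
$\sqrt{m_q}/m_Q$, Eq.~(\ref{wLO}) then implies
\begin{equation}\label{sumrule}
\frac{R_i^{(s)}(y)}{R_1}-1=\zeta\,\big[R_i(y)-1\big]\,,\qquad
\zeta=1+2\,\frac{m_K-m_\pi}{m_\eta-m_\pi}\simeq2.7\,,
\end{equation}
for each form factor and each $y$. With the couplings used above, the vertex
correction nearly cancels $R_1-1$ and leaves $\overline R{}^{(s)}\simeq1.00$.

Eq.~(\ref{sumrule}) also removes the need to know the couplings. Let
$|V_{ub}|_\rho$ be extracted from $B\to\rho$ by setting $R_i=1$, and let
$|V_{ub}|_s$ be extracted from $B_s\to K^*$ over the same range of $y$ by
setting $R_i^{(s)}=R_1$. These equal $|V_{ub}|\,\overline R$ and
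$|V_{ub}|\,[1+\zeta(\overline R-1)]$, respectively. Therefore
\begin{equation}\label{cancel}
|V_{ub}|=\frac{\zeta\,|V_{ub}|_\rho-|V_{ub}|_s}{\zeta-1}
\end{equation}
has no correction of order $\sqrt{m_q}/m_Q$, whatever the values of $g$, $g_2$
and the form factors. The terms of order $m_q/m_Q$ do not cancel in this
combination. A comparison of $|V_{ub}|_\rho$ with $|V_{ub}|_s$ would test our
estimate of their size.

In summary, the leading non-analytic correction to the double ratio is now known
for every form factor over the whole low recoil region, and it changes
$|V_{ub}|$ by only 1\%. Existing data then give Eq.~(\ref{Vub}), with an
estimated theoretical uncertainty of 7\%. Its precision is at present limited by
the measurement of $B\to\rho\ell\bar\nu$ at large $q^2$.

\end{document}
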